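\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{Claim}{Claim}

\newcommand{\con}[1]{\mathsf{con}(#1)}
\newcommand{\lev}[1]{\mathsf{lev}(#1)}
\newcommand{\frk}[1]{\mbox{\rm f-rk}(#1)}
\newcommand{\tdlc}{t.d.l.c.}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\title{Raising the flat-rank with a closing lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Willis uses an element of the Levi subgroup of a flat group, in a totally disconnected, locally compact group, to build a flat group whose flat-rank is larger by one. A short proof of the full theorem is given. The new generators come from an elementary closing lemma that holds for any compact open subgroup, and the flat-rank is then read off from their Levi subgroups.
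\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a totally disconnected, locally compact (\tdlc) group. The \emph{scale}, $s_G(g)$, of $g\in G$ is the least value taken by the index
$$
[gVg^{-1} : gVg^{-1}\cap V]
$$
as $V$ ranges over the compact open subgroups of $G$, and $V$ is \emph{minimising} for $g$ when it gives this value. A subgroup $F\leq G$ is \emph{flat} if one subgroup $V$ is minimising for all of its elements. An element of $F$ that normalises some compact open subgroup of $G$ must then normalise $V$, since it and its inverse have scale~$1$. Such elements make up the \emph{uniscalar subgroup}, $F_u$. The quotient $F/F_u$ is free abelian, \cite[Corollary~6.15]{W04}, and its rank is the \emph{flat-rank}, $\frk{F}$.

Willis showed in \cite[Theorem~4.1]{W23} how the flat-rank may be increased. Suppose that $H$ is generated by a compact normal subgroup together with elements $x_1,\dots,x_n$ that commute modulo that subgroup, and that $y$ lies in the Levi subgroup $\lev{H}$, that is, the $H$-conjugates of $y$ stay in a compact set. The theorem replaces each $x_i$ by an element $z_i$, having the same contraction and Levi subgroups, so that $y,z_1,\dots,z_n$ commute modulo a compact group. The flat group so obtained has flat-rank $\frk{H}+1$ if the scale of $y$ in $\lev{H}$ exceeds~$1$. The precise statement is Theorem~\ref{thm:main} below.

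Most of the work in \cite{W23} goes into finding a subgroup that is tidy both for $y$ and for a finite index subgroup of $H$. That requires the theory of the nub, a perturbation result for the nub from \cite{CRW}, and several successive modifications of a tidy subgroup, see \cite[3.1--3.6]{W23}. The elements $z_i$ are then produced by two limiting arguments, \cite[Proposition~3.7]{W23}, and the flat-rank is computed with M\"oller's formula for the scale \cite{Moller} and a modular function.

The present proof keeps Willis's plan of choosing $z_i$ in a coset $x_i^mU$, with $U$ compact and open in $\lev{H}$, but dispenses with all of the steps just listed. The point is that $U$ need not be adapted to $y$ in any way. It can therefore be fixed at the outset so that $H$ normalises it and is abelian modulo it. A closing lemma shows that, for some $m$, each coset $x_i^mU$ contains a whole orbit under conjugation by $y$. Any point of that orbit serves as $z_i$, and the compact group is just $\bigcap_{k\in\Z}y^kUy^{-k}$. Beyond the definition of flat-rank, two results are quoted, and both are inputs to \cite{W23} as well: minimising subgroups are tidy, and groups such as $H$ are flat.

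Closing lemmas of this kind are not new. The one used here is the fixed point case of the shadowing property, which is due to Aoki \cite{Aoki} for automorphisms of compact metrisable totally disconnected groups and to Peng \cite{Peng} for general \tdlc~groups. Related statements for subgroups that are tidy, or tidy above, are \cite[Lemma~14]{W94}, \cite[Lemma~3.3]{CRW} and \cite[Proposition~3.7]{W23}. None of these is invoked. The direct proof given below borrows the compactness step behind \cite[Lemma~1]{W94} and behind Kitchens' theorem that group shifts have finite type \cite{Kitchens}.

The two quoted results are stated in \S\ref{sec:scale}, where two standard lemmas are also proved. The Levi subgroup of a flat group and the closing lemma are treated in \S\ref{sec:Levi}, and the theorem is proved in \S\ref{sec:main}.

\section{Background on the scale}
\label{sec:scale}

Throughout, $[g,h]=ghg^{-1}h^{-1}$ and a set is called \emph{bounded} if its closure is compact.

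\subsection{Minimising subgroups and flat groups}

The first quoted result is that a minimising subgroup is \emph{tidy}.

\begin{theorem}[{\cite[Theorem~3.1]{W01}}]
\label{thm:tidy}
Let $V$ be minimising for $g\in G$. Write $\alpha$ for conjugation by $g$ and put $V_\pm=\bigcap_{k\geq0}\alpha^{\pm k}(V)$. Then $V=V_+V_-$, and the increasing union $V_{++}=\bigcup_{k\geq0}\alpha^k(V_+)$ is closed.
\end{theorem}

The second, due to Shalom and Willis, is stated here for inner automorphisms.

\begin{theorem}[{\cite[Theorem~4.6]{SW}}]
\label{thm:flat}
Let $C\triangleleft F\leq G$. If $C$ normalises a compact open subgroup of $G$ and $F/C$ is finitely generated and abelian, then $F$ is flat.
\end{theorem}

The condition on $C$ holds whenever $C$ is compact, because a compact open subgroup then has only finitely many $C$-conjugates and $C$ normalises their intersection. Note that $C\leq F_u$.

\subsection{Contraction and Levi subgroups}

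For $g\in G$ and $F\leq G$, the \emph{contraction subgroup} and \emph{Levi subgroup} are
\begin{align*}
\con{g}&=\{w\in G\mid g^kwg^{-k}\to1\text{ as }k\to+\infty\},\\
\lev{F}&=\{w\in G\mid \{fwf^{-1}\}_{f\in F}\text{ is bounded}\},
\end{align*}
and $\lev{g}$ stands for $\lev{\langle g\rangle}$, see \cite{BW,W23}. The argument for the next lemma is the one used in the proof of \cite[Theorem~4.1]{W23}.

\begin{lemma}
\label{lem:perturb}
Suppose that $g$ normalises the compact group $U\leq G$ and that $z\in g^mU$ with $m\geq1$. Then $\con{z}=\con{g}$ and $\lev{z}=\lev{g}$.
\end{lemma}
\begin{proof}
Since $g^{mr}\in Uz^r$ for all $r\in\Z$, we have $g^k=c_kz^{\lfloor k/m\rfloor}$ for all $k\in\Z$, with $c_k$ in the compact set $\bigcup_{j=0}^{m-1}g^jU$. Conjugating the terms of a sequence by elements of a fixed compact set affects neither boundedness nor convergence to~$1$.
\end{proof}

The following fact goes back to \cite[Lemma~9]{W94}.

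\begin{lemma}
\label{lem:stable}
Let $V$ be minimising for the flat group $F$ and let $g\in F$. Then $g$ normalises $V\cap\lev{g}$. Hence $g\in F_u$ if and only if $\lev{g}$ is open.
\end{lemma}
\begin{proof}
In the notation of Theorem~\ref{thm:tidy}, write $v\in V\cap\lev{g}$ as $v_+v_-$ with $v_\pm\in V_\pm$. The forward $\alpha$-orbit of $v_-$ stays in $V$, and so that of $v_+$ is a bounded subset of the closed group $V_{++}$. By Baire's theorem, $\alpha^j(V_+)$ is open in $V_{++}$ for all large $j$. Hence some $\alpha^j(V_+)$, $j\geq0$, contains the whole forward orbit of $v_+$, and in particular contains $\alpha^{j+1}(v_+)$. Thus $\alpha(v_+)\in V_+$ and $\alpha(v)\in V\cap\lev{g}$. The same applies to $g^{-1}\in F$, which proves the first assertion.

If $\lev{g}$ is open, then $V\cap\lev{g}$ is a compact open subgroup normalised by $g$, and $g\in F_u$. Conversely, if $g\in F_u$, then $V\leq\lev{g}$.
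\end{proof}

\section{The Levi subgroup of a flat group and a closing lemma}
\label{sec:Levi}

The construction takes place inside the Levi subgroup of a flat group. The first result of this section, which is also noted in \cite[\S2.3]{W23}, provides an invariant compact open subgroup there.

\begin{lemma}
\label{lem:levi}
Let $V$ be minimising for the flat group $H$. Then $\lev{H}$ is closed and $H$ normalises $V\cap\lev{H}$.
\end{lemma}
\begin{proof}
Each $h\in H$ normalises $\lev{H}$ and, by Lemma~\ref{lem:stable}, $V\cap\lev{h}$. It therefore normalises their intersection, which is $V\cap\lev{H}$. Hence $V\cap\lev{H}\leq\bigcap_{h\in H}hVh^{-1}$, and equality holds because the right side is compact and normalised by $H$. The subgroup $\lev{H}$ thus meets the open subgroup $V$ in a closed set, and so is closed.
\end{proof}

The second result says that a coset containing a long enough piece of an orbit contains a complete orbit. No relation between $U$ and $\alpha$ is assumed.

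\begin{proposition}[Closing lemma]
\label{prop:closing}
Let $U$ be a compact open subgroup of a \tdlc~group $M$ and let $\alpha$ be an automorphism of $M$. There is $N\geq1$ such that, whenever $x\in M$ and $\alpha(x),\dots,\alpha^N(x)\in xU$, some $z\in M$ satisfies $\alpha^k(z)\in xU$ for all $k\in\Z$.
\end{proposition}
\begin{proof}
The compact groups $U_r=\bigcap_{k=0}^{r-1}\alpha^{-k}(U)$ decrease to $U_-=\bigcap_{k\geq0}\alpha^{-k}(U)$. Since $U_-\alpha(U)$ is an open set containing $U_-$, there is $N\geq1$ with
$$
U_N\subseteq U_-\alpha(U).
$$
Given $x$ as in the statement, put $X_r=\bigcap_{k=0}^{r-1}\alpha^{-k}(xU)$. Each $X_r$ is either empty or a left coset of $U_r$, and $\alpha(x)\in X_N$ by hypothesis.

Suppose that $a\in X_r$ with $r\geq N$. Then $a$ and $\alpha(x)$ both lie in $X_N$, and so $a^{-1}\alpha(x)=u\alpha(v)$ with $u\in U_-$ and $v\in U$. Now
$$
xv^{-1}\in xU\quad\text{and}\quad\alpha(xv^{-1})=au\in X_r,
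$$
which means that $xv^{-1}\in X_{r+1}$. By induction, no $X_r$ is empty. The compact sets $\alpha^r(X_{2r+1})=\bigcap_{|k|\leq r}\alpha^{-k}(xU)$ are therefore non-empty and decreasing, and $z$ may be any point in their intersection.
\end{proof}

\section{Flat groups of larger rank}
\label{sec:main}

The theorem of Willis can now be proved. An example following the proof shows the objects it constructs in a familiar case.

\begin{theorem}[{\cite[Theorem~4.1]{W23}}]
\label{thm:main}
Let $K$ be a compact subgroup of the \tdlc~group $G$, and let $x_1,\dots,x_n\in G$ normalise $K$ and satisfy $[x_i,x_j]\in K$ for all $i,j$. Let $H$ be the flat group $\langle x_1,\dots,x_n,K\rangle$ and let $y\in\lev{H}$.

Then there are $z_1,\dots,z_n\in G$ and a compact subgroup $L\leq G$ such that, for all $i,j$:
\begin{enumerate}
\item\label{it:norm} $y$ and $z_i$ normalise $L$;
\item\label{it:comm} $[z_i,z_j]$ and $[z_i,y]$ belong to $L$; and
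\item\label{it:dyn} $\con{z_i}=\con{x_i}$ and $\lev{z_i}=\lev{x_i}$.
\end{enumerate}
The group $E=\langle y,z_1,\dots,z_n,L\rangle$ is flat and, if $s_{\lev{H}}(y)>1$, then
$$
\frk{E}=\frk{H}+1.
$$
\end{theorem}

\begin{proof}
Put $M=\lev{H}$. Since $H/K$ is abelian, the $H$-conjugates of any $h\in H$ lie in $hK$, and so $H\leq M$. Choose $V$ minimising for $H$ and put
$$
U=(V\cap M)K.
$$
By Lemma~\ref{lem:levi}, $M$ is closed and $U$ is a compact open subgroup of $M$ normalised by $H$. The group $HU/U$ is abelian because $K\leq U$. Let $\pi:HU\to HU/U$ be the quotient map and let $\alpha$ be the automorphism $g\mapsto ygy^{-1}$ of $M$.

\begin{Claim}
\label{cl:z}
There are $m\geq1$ and $z_1,\dots,z_n\in M$ such that $\alpha^k(z_i)\in x_i^mU$ for all $i$ and all $k\in\Z$.
\end{Claim}

Let $N$ be given by Proposition~\ref{prop:closing}. The group $H$ acts on the coset space $M/U$ by $h\cdot gU=hgh^{-1}U$, and the orbits are finite by the definition of $M$. Hence there is $m\geq1$ such that every $x_i^m$ fixes the cosets $y^{-1}U,\dots,y^{-N}U$. For $1\leq k\leq N$ we then have $x_i^my^{-k}x_i^{-m}\in y^{-k}U$, that is, $\alpha^k(x_i^m)\in Ux_i^m=x_i^mU$. Proposition~\ref{prop:closing}, applied with $x=x_i^m$, supplies $z_i$.

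\begin{Claim}
\label{cl:L}
The compact group $L=\bigcap_{k\in\Z}\alpha^{-k}(U)$ satisfies \eqref{it:norm} and \eqref{it:comm}.
\end{Claim}

It is clear that $y$ normalises $L$. Let $l\in L$, and let $g$ be any one of
$$
z_ilz_i^{-1},\qquad z_i^{-1}lz_i,\qquad [z_i,z_j],\qquad [z_i,y]=z_i\,\alpha(z_i)^{-1}.
$$
For every $k\in\Z$ we have $\pi(\alpha^k(l))=1$ and, by Claim~\ref{cl:z}, $\pi(\alpha^k(z_i))=\pi(x_i)^m$. Since $HU/U$ is abelian, it follows that $\pi(\alpha^k(g))=1$ for every $k$. Thus $g\in L$, as required.

\medskip
Claim~\ref{cl:L} and Theorem~\ref{thm:flat} show that $E$ is flat. For $a=(a_1,\dots,a_n)\in\Z^n$, write $x^a=x_1^{a_1}\cdots x_n^{a_n}$ and $z^a=z_1^{a_1}\cdots z_n^{a_n}$. Then $\pi(z^a)=\pi(x^a)^m$, and so Lemma~\ref{lem:perturb} gives
\begin{equation}
\label{eq:same}
\con{z^a}=\con{x^a}\quad\text{and}\quad\lev{z^a}=\lev{x^a}\geq M. \tag{$*$}
\end{equation}
This includes \eqref{it:dyn}. Assume for the rest of the proof that $s_M(y)>1$.

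\begin{Claim}
\label{cl:rank}
For $k\in\Z$ and $a\in\Z^n$, the element $y^kz^a$ is in $E_u$ if and only if $k=0$ and $x^a\in H_u$.
\end{Claim}

By \eqref{eq:same} and the second part of Lemma~\ref{lem:stable}, $z^a\in E_u$ if and only if $x^a\in H_u$. It remains to show that $y^kz^a\in E_u$ forces $k=0$. Let $W$ be minimising for $E$ and note that $E\leq M$. The element $z^a$ normalises $M$ and, by Lemma~\ref{lem:stable}, $W\cap\lev{z^a}$. Hence it normalises their intersection, which is $W\cap M$ by \eqref{eq:same}. If $y^kz^a\in E_u$, then $y^kz^a$ normalises $W\cap M$ too, and therefore so does $y^k$. Were $k$ non-zero, $W\cap M$ would have only finitely many $\langle y\rangle$-conjugates. Their intersection would be a compact open subgroup of $M$ normalised by $y$, contrary to $s_M(y)>1$. This proves the claim.

\medskip
Since $K\leq H_u$ and $L\leq E_u$, the maps $a\mapsto x^aH_u$ and $(k,a)\mapsto y^kz^aE_u$ are surjective homomorphisms $\Z^n\to H/H_u$ and $\Z\times\Z^n\to E/E_u$. If $A$ is the kernel of the first, then $\{0\}\times A$ is the kernel of the second, by Claim~\ref{cl:rank}. Hence $E/E_u\cong\Z\times H/H_u$ and $\frk{E}=\frk{H}+1$.
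\end{proof}

Any compact open subgroup of $M$ that contains $K$ and is normalised by $H$ may serve as $U$ in this proof. The following case of \cite[Example~4.3]{W23} uses one that is not tidy for $y$.

\begin{example}
In $G=GL(3,\Q_p)$, let $K$ be trivial, $H=\langle x_1\rangle$, and
$$
x_1=\begin{pmatrix}1&1&0\\0&1&0\\0&0&p\end{pmatrix},\qquad
y=\begin{pmatrix}p&0&0\\0&1&0\\0&0&1\end{pmatrix}.
$$
Then $M$ is the block diagonal group $GL(2,\Q_p)\times\Q_p^\times$, and $U=GL(2,\Z_p)\times\Z_p^\times$ is normalised by $H$. It is not minimising for $y$ in $M$, because $[yUy^{-1}:yUy^{-1}\cap U]=p+1$ whereas $s_M(y)=p$. The $\alpha$-orbit of $x_1$ is unbounded, but the coset $x_1U$ contains the $\alpha$-fixed point $z_1=\mathrm{diag}(1,1,p)$, so that Claim~\ref{cl:z} holds with $m=1$. The group $L$ consists of the diagonal matrices with entries in $\Z_p^\times$, and $\langle y,z_1,L\rangle$ has flat-rank~$2$.
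\end{example}

\begin{thebibliography}{99}

\bibitem{Aoki}
N.~Aoki, \emph{The splitting of zero-dimensional automorphisms and its application}, Colloq. Math. \textbf{49} (1985), 161--173.

\bibitem{BW}
U.~Baumgartner and G.~A. Willis, \emph{Contraction groups and scales of automorphisms of totally disconnected locally compact groups}, Israel J. Math. \textbf{142} (2004), 221--248.

\bibitem{CRW}
P.-E. Caprace, C.~D. Reid and G.~A. Willis, \emph{Limits of contraction groups and the Tits core}, J. Lie Theory \textbf{24} (2014), 957--967.

\bibitem{Kitchens}
B.~P. Kitchens, \emph{Expansive dynamics on zero-dimensional groups}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 249--261.

\bibitem{Moller}
R.~G. M\"oller, \emph{Structure theory of totally disconnected locally compact groups via graphs and permutations}, Canad. J. Math. \textbf{54} (2002), 795--827.

\bibitem{Peng}
D.~Peng, \emph{Shadowing and hyperbolicity for endomorphisms of locally compact groups}, preprint (2026), arXiv:2606.27647.

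\bibitem{SW}
Y.~Shalom and G.~A. Willis, \emph{Commensurated subgroups of arithmetic groups, totally disconnected groups and adelic rigidity}, Geom. Funct. Anal. \textbf{23} (2013), 1631--1683. Numbering as in arXiv:0911.1966.

\bibitem{W94}
G.~A. Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. \textbf{300} (1994), 341--363.

\bibitem{W01}
G.~A. Willis, \emph{Further properties of the scale function on a totally disconnected group}, J. Algebra \textbf{237} (2001), 142--164.

\bibitem{W04}
G.~A. Willis, \emph{Tidy subgroups for commuting automorphisms of totally disconnected groups: an analogue of simultaneous triangularisation of matrices}, New York J. Math. \textbf{10} (2004), 1--35.

\bibitem{W23}
G.~A. Willis, \emph{Groups with flat-rank greater than 1}, J. Lie Theory \textbf{33} (2023), 433--452. Numbering as in the arXiv version.

\end{thebibliography}

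\end{document}
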